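\documentclass[12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\ch}{ch}

\title{A proof of the weak on-line Ohba conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \textit{paint number} $\chi_P(G)$ of a graph $G$ is the analogue of the choice number in which the lists are revealed one color at a time. We prove two results for a graph $G$ with $n$ vertices and chromatic number $k$.
\begin{enumerate}
\item If $n\le 4k/3$, then $\chi_P(G)=k$.
\item In general, $\chi_P(G)\le k\bigl(\ln r+\ln(1+\ln r)+3\bigr)$, where $r=n/k$.
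\end{enumerate}
The first statement settles the weak form of the on-line Ohba conjecture. To our knowledge, its conclusion was previously known for all graphs only in the range $n\le k+2\sqrt{k-1}$. The second extends a theorem of Alon from the choice number to the paint number, with an optimal leading constant.
\end{abstract}

\section{Introduction}

In a list coloring problem, each vertex of a graph must receive a color from its own list. The choice number $\ch(G)$ is the least $\ell$ such that a proper coloring exists whenever all lists have size $\ell$. It can be much larger than $\chi(G)$, but the two agree when $\chi(G)$ is close to the number $n$ of vertices. Ohba \cite{Ohba} conjectured that $n\le2\chi(G)+1$ suffices. Reed and Sudakov proved this for $n\le(5\chi(G)-4)/3$ \cite{RS2005} and for $n\le(2-o(1))\chi(G)$ \cite{RS2002}, and Noel, Reed and Wu \cite{NRW} proved it in full.

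Schauz \cite{Schauz} and Zhu \cite{Zhu} introduced an on-line version, played by Lister and Painter. Each vertex starts with $\ell$ tokens. In each round, Lister marks a nonempty set $M$ of uncolored vertices and removes one token from each of them. Painter then gives a new color to a possibly empty independent subset of $M$. Lister wins if some round ends with an uncolored vertex that has no token, and Painter wins if all vertices get colored. The paint number $\chi_P(G)$ is the least $\ell$ for which Painter has a winning strategy. It satisfies $\chi(G)\le\ch(G)\le\chi_P(G)$.

Kim, Kwon, Liu and Zhu \cite{KKLZ} found graphs with $n=2\chi(G)+1$ and $\chi_P(G)>\chi(G)$. The on-line Ohba conjecture therefore allows one vertex fewer.

\begin{conjecture}[Huang, Wong and Zhu \cite{HWZ}]\label{conj:full}
If $|V(G)|\le2\chi(G)$, then $\chi_P(G)=\chi(G)$.
\end{conjecture}

The off-line proofs apply Hall's theorem to the whole list assignment, which Painter does not know in advance. Kozik, Micek and Zhu \cite{KMZ} verified Conjecture~\ref{conj:full} for graphs with independence number at most $3$, and for all graphs with $n\le\chi(G)+\sqrt{\chi(G)}$. Carraher, Loeb, Mahoney, Puleo, Tsai and West \cite{CLMPTW} extended the latter range to $n\le\chi(G)+2\sqrt{\chi(G)-1}$. We know of no better general bound, so even the following weak form has remained open.

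\begin{conjecture}[see \cite{KMZ,Noel}]\label{conj:weak}
There is a constant $\varepsilon>0$ such that $\chi_P(G)=\chi(G)$ whenever $|V(G)|\le(1+\varepsilon)\chi(G)$.
\end{conjecture}

Our main result proves Conjecture~\ref{conj:weak} with $\varepsilon=1/3$. We do not reach the value $\varepsilon=1$ required by Conjecture~\ref{conj:full}.

\begin{theorem}\label{thm:ohba}
Every graph $G$ with $|V(G)|\le\frac43\chi(G)$ satisfies $\chi_P(G)=\chi(G)$.
\end{theorem}

Joining a graph to $K_t$ increases both its order and its chromatic number by $t$, which gives the following.

\begin{corollary}
If $G$ has $n$ vertices and $t\ge3n-4\chi(G)$ is a nonnegative integer, then the join of $G$ and $K_t$ has paint number $\chi(G)+t$.
\end{corollary}

We next allow $n$ to be arbitrary. Let $K_{m*k}$ be the complete $k$-partite graph with parts of size $m$. Alon \cite{Alon} proved that $\ch(K_{m*k})=\Theta(k\ln m)$ for $m,k\ge2$. For the paint number, Zhu \cite{Zhu} proved $\chi_P(G)\le\chi(G)\ln n+1$, which exceeds Alon's bound by an unbounded factor when $m$ is fixed and $k$ grows. We remove this factor.

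\begin{theorem}\label{thm:alon}
Let $G$ have $n$ vertices and chromatic number $k$, and put $r=n/k$. Then
\[
 \chi_P(G)\le k\bigl(\ln r+\ln(1+\ln r)+3\bigr).
\]
\end{theorem}

\begin{corollary}
For all $m,k\ge2$, we have $\chi_P(K_{m*k})=\Theta(k\ln m)$, with absolute implied constants.
\end{corollary}

Gazit and Krivelevich \cite{GK} showed that $\ch(K_{m*k})=(1+o(1))\ln m/\ln\frac{k}{k-1}$ for fixed $k\ge2$ and $m\to\infty$. Since $1/\ln\frac{k}{k-1}\ge k-1$, the coefficient of $k\ln r$ in Theorem~\ref{thm:alon} cannot be replaced by a smaller absolute constant.

Our method comes from the work of Lin and Zeng \cite[Section 4]{LZ} on judicious partitions of hypergraphs. They attach to each class the root of an equation expressing its constraint. They control the sum of these roots under a random assignment by convexity, and then use the roots to choose the probabilities for the remaining vertices. We iterate this idea through the game. A root determines the probability with which a part receives the current color, and we show that the sum of the recomputed probabilities does not increase in expectation.

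Turning such an expectation into a strategy goes back to Erd\H{o}s and Selfridge \cite{ES}. The ordering of the parts in Section~\ref{sec:ohba}, and our treatment of parts with at most two vertices, are modeled on the token conditions of Kozik, Micek and Zhu \cite{KMZ}. The proofs of both theorems are self-contained.

\section{Preliminaries}

A graph with chromatic number $k$ is a spanning subgraph of a complete $k$-partite graph, and a winning strategy for Painter remains valid when edges are deleted. We therefore consider only complete $k$-partite graphs.

Colored vertices are deleted, and empty parts are discarded. We write $f(v)$ for the number of tokens of $v$ at the start of the current round, and $M$ for the marked set. Painter \emph{serves} a part $A$ by coloring $A\cap M$. The total number of tokens falls in every round, so Painter wins provided that every uncolored vertex always has a token between rounds.

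We shall give each part a \emph{cost} and keep the total cost at most $1$. In the next lemma, $c^+(A)$ stands for the new cost of $A$ if it is served, and $c^-(A)$ for its new cost if it is not.

\begin{lemma}\label{lem:average}
Suppose that each part $A$ is given nonnegative reals $c(A),c^+(A),c^-(A)$ such that $\sum_A c(A)\le1$ and
\begin{equation}\label{eq:step}
 c(A)\,c^+(A)+\bigl(1-c(A)\bigr)c^-(A)\le c(A).
\end{equation}
Then Painter can serve at most one part so that the new total cost is at most $1$.
\end{lemma}

\begin{proof}[\bf Proof.]
Serve $A$ with probability $c(A)$, and serve no part with the remaining probability. By \eqref{eq:step}, the expected new total cost is at most $1$.
\end{proof}

For $y>0$ and real $s$, define
\begin{equation}\label{eq:g}
 g(y,s)=\max_{0\le m\le1}\,(2my-m^2s)=
 \begin{cases}
 2y-s,& s\le y,\\
 y^2/s,& s>y.
 \end{cases}
\end{equation}
The maximum is attained at $m=m(y,s)$, where $m(y,s)=1$ for $s\le y$ and $m(y,s)=y/s$ for $s>y$. The function $g$ is continuous, and it is decreasing in $s$.

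\begin{lemma}\label{lem:g}
For $y>0$ and real $s$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $g(y,s)\ge2y-s$ and $g(y,s)\ge y\,m(y,s)>0$.
\item $g(y,s)\ge g(y,s+1)+m(y,s+1)^2$.
\item If $y>1/2$, then $g(y-1/2,s-1)\le g(y,s)$.
\item If $0<z\le y$, then $g(y,s)-g(z,s)\le\min\bigl\{2(y-z),\ m(z,s)(y^2-z^2)/z\bigr\}$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
Part (i) is immediate from \eqref{eq:g}. For (ii), take $m=m(y,s+1)$ in the maximum defining $g(y,s)$. For (iii), every $m\in[0,1]$ satisfies
\[
 2m(y-1/2)-m^2(s-1)=2my-m^2s-m(1-m)\le g(y,s).
\]
Finally, $\partial g(x,s)/\partial x=2m(x,s)\le2\min\{1,m(z,s)x/z\}$ for $x\ge z$. Integrating over $[z,y]$ gives (iv).
\end{proof}

\section{Painting graphs with large chromatic number}\label{sec:ohba}

This section is devoted to Theorem~\ref{thm:ohba}. We first define the positions that Painter maintains, and then treat two kinds of rounds separately.

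\subsection{Safe positions}

Painter keeps some of the parts in a queue $A_1,\dots,A_K$, where $K\ge0$. These parts are \emph{queued}, and the others are \emph{released}. Put
\[
 s(v)=f(v)-K,\qquad d_i=K-i+1.
\]
We call the integer $s(v)$ the \emph{surplus} of $v$. It may be negative in a queued part. For $y>0$, let
\[
 \Phi_i(y)=\sum_{v\in A_i}g\bigl(y,s(v)\bigr)-2y-d_i.
\]
The \emph{reserve} of a queued part is
\[
 y(A_i)=
 \begin{cases}
 \infty,& |A_i|=1,\\
 s(u)+s(v)+d_i,& A_i=\{u,v\},\\
 \max\{y>0:\Phi_i(y)\le0\},& |A_i|\ge3,
 \end{cases}
\]
provided that the maximum exists. The reserve of a released part $A$ with positive surpluses is
\[
 y(A)=\Bigl(\sum_{v\in A}s(v)^{-2}\Bigr)^{-1/2}.
\]
The cost of a part is $c(A)=4/(3y(A))$, where $1/\infty=0$. A position is \emph{safe} if
\begin{enumerate}[label=(S\arabic*)]
\item $f(v)\ge i$ for every $v\in A_i$, and $s(v)\ge1$ for every vertex $v$ of a released part;
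\item the reserve of every part is defined and positive;
\item the total cost is at most $1$.
\end{enumerate}
In a safe position, every vertex has a token and every reserve is at least $4/3$.

\begin{lemma}\label{lem:root}
Suppose that $|A_i|\ge3$ and $\Phi_i(y)\le0$ for some $y>0$. Then $y(A_i)$ is defined, $y(A_i)\ge y$ and $\Phi_i(y(A_i))=0$. Moreover, $f(v)\ge i$ for every $v\in A_i$.
\end{lemma}

\begin{proof}[\bf Proof.]
The function $\Phi_i$ is continuous and tends to infinity, which gives the statements about $y(A_i)$. For $v\in A_i$, Lemma~\ref{lem:g}(i) gives $0\ge\Phi_i(y)>-s(v)-d_i=i-1-f(v)$.
\end{proof}

Suppose that Lister marks $M$ in a safe position. A queued part $A_i$ is \emph{ready} if $s(v)\ge0$ for all $v\in A_i\setminus M$ and
\begin{equation}\label{eq:ready}
 \sum_{v\in A_i\setminus M}\frac1{(s(v)+1)^2}\le\frac1{y(A_i)^2}.
\end{equation}

\begin{lemma}\label{lem:notready}
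Suppose that $A_i$ is not ready, and put $U=A_i\setminus M$ and $y=y(A_i)$. Then $U\ne\varnothing$. If $|A_i|\le2$, then every marked vertex $v\in A_i$ has $f(v)>i$. If $|A_i|\ge3$, then
\begin{equation}\label{eq:drop}
 \sum_{v\in U}g\bigl(y,s(v)+1\bigr)\le\sum_{v\in U}g\bigl(y,s(v)\bigr)-1.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof.]
A part contained in $M$ is ready, so $U\ne\varnothing$. This also settles the case $|A_i|=1$.

Let $A_i=\{u,v\}$, where $v$ is marked and $f(v)=i$. Then $U=\{u\}$ and $s(v)+d_i=1$, so $s(u)+1=y>0$. Hence $A_i$ is ready, a contradiction.

Now let $|A_i|\ge3$. If some $v\in U$ has $s(v)+1\le y$, then $m(y,s(v)+1)=1$. Otherwise all surpluses in $U$ are nonnegative, so \eqref{eq:ready} fails, and $m(y,s(v)+1)=y/(s(v)+1)$ for all $v\in U$. In both cases $\sum_{v\in U}m(y,s(v)+1)^2\ge1$, and \eqref{eq:drop} follows from Lemma~\ref{lem:g}(ii).
\end{proof}

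\subsection{Rounds with a ready part}

\begin{lemma}\label{lem:readyround}
If the position is safe and some queued part is ready, then Painter can end the round in a safe position.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $j$ be the least index of a ready part. Painter serves $A_j$, removes it from the queue, and releases $A_j\setminus M$ if this set is nonempty. Since $K$ decreases by $1$, every remaining marked vertex keeps its surplus, and every unmarked vertex gains $1$. We check that (S1) and (S2) hold for each part and that no cost increases.

This is clear for the parts released earlier. For $A_j\setminus M$, it follows directly from the definition of a ready part.

If $i>j$, then the index of $A_i$ decreases by $1$, so (S1) persists. The value of $d_i$ is unchanged and no surplus decreases, so the reserve does not decrease.

If $i<j$, then $A_i$ keeps its index, $d_i$ decreases by $1$, and Lemma~\ref{lem:notready} applies. For $|A_i|\le2$, that lemma gives (S1). A part of size $1$ still has cost $0$. A part of size $2$ has an unmarked vertex, whose gain in surplus offsets the change in $d_i$. For $|A_i|\ge3$, inequality \eqref{eq:drop} shows that the new function $\Phi_i$ is nonpositive at the old reserve, and Lemma~\ref{lem:root} applies.
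\end{proof}

\subsection{Rounds with no ready part}

Throughout this subsection, the position is safe and no queued part is ready. Painter leaves the order and length of the queue unchanged. By Lemma~\ref{lem:notready}, serving a queued part does not empty it.

If a part $A$ is served, it becomes $A\setminus M$ with unchanged surpluses, and we denote its new cost by $c^+(A)$. An emptied part has cost $0$. If $A$ is not served, each vertex of $A\cap M$ loses $1$ in surplus, and we denote the new cost by $c^-(A)$.

\begin{lemma}\label{lem:released}
Every released part $A$ satisfies {\rm(S1)} and {\rm(S2)} after either outcome, and \eqref{eq:step} holds.
\end{lemma}

\begin{proof}[\bf Proof.]
We may assume that $A\cap M\ne\varnothing$. Define $\lambda,\mu,\nu\ge0$ by
\[
 \lambda^2=\sum_{v\in A\setminus M}s(v)^{-2},\qquad
 \mu^2=\sum_{v\in A\cap M}s(v)^{-2},\qquad
 \nu^2=\lambda^2+\mu^2,
\]
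and put $p=c(A)=4\nu/3\le1$. A marked vertex $v\in A$ satisfies $1/s(v)\le\mu\le3/4$. Hence $s(v)\ge2$, which gives (S1) and (S2). Also $s(v)-1\ge(1-\mu)s(v)$. It is therefore enough to show that
\[
 (1-p)\sqrt{\lambda^2+\frac{\mu^2}{(1-\mu)^2}}\le\nu-p\lambda.
\]
Put $x=p\lambda/(\nu+\lambda)$, so that $0\le x\le p/2$. After squaring and using $\nu-\lambda=\mu^2/(\nu+\lambda)$, the required inequality becomes
\begin{equation}\label{eq:square}
 (1-p)^2\le(1-2x)(1-\mu)^2.
\end{equation}
Write $\lambda=\nu\cos\theta$ and $\mu=\nu\sin\theta$. Since $\sin\theta\,(1+\cos\theta)\le3\sqrt3/4<4/3$, we have $\mu(\nu+\lambda)\le p\nu$, that is, $\mu\le p-x$. Thus
\[
 (1-\mu)^2\ge(1-p+x)^2\ge(1-p)(1-p+2x).
\]
Finally, $(1-2x)(1-p+2x)=1-p+2x(p-2x)\ge1-p$, which proves \eqref{eq:square}.
\end{proof}

The next lemma is the main step. It plays the role that convexity of the root plays in \cite{LZ}.

\begin{lemma}\label{lem:queued}
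Every queued part $A=A_i$ satisfies {\rm(S1)} and {\rm(S2)} after either outcome, and \eqref{eq:step} holds.
\end{lemma}

\begin{proof}[\bf Proof.]
Put $U=A\setminus M$, $W=A\cap M$, $y=y(A)$ and $p=c(A)$. We know that $U\ne\varnothing$, and we may assume that $W\ne\varnothing$. Serving $A$ clearly preserves (S1).

Suppose that $|A|=2$. Then $y\ge2$ is an integer and $c^+(A)=0$. If $A$ is not served, its reserve becomes $y-1>0$, and (S1) holds by Lemma~\ref{lem:notready}. Inequality \eqref{eq:step} follows from $1-p\le(y-1)/y$.

From now on, let $|A|\ge3$. If $A$ is not served, then $\Phi_i$ becomes
\[
 \Phi^-(x)=\sum_{v\in U}g\bigl(x,s(v)\bigr)+\sum_{v\in W}g\bigl(x,s(v)-1\bigr)-2x-d_i.
\]
By Lemma~\ref{lem:g}(iii) and \eqref{eq:drop},
\[
 \Phi^-(y-1/2)\le\sum_{v\in U}g\bigl(y,s(v)+1\bigr)+\sum_{v\in W}g\bigl(y,s(v)\bigr)-2y+1-d_i\le\Phi_i(y)=0.
\]
By Lemma~\ref{lem:root}, this outcome satisfies (S1) and (S2), and its reserve $z$ satisfies
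\begin{equation}\label{eq:z}
 \Phi^-(z)=0,\qquad z\ge y-\frac12\ge\frac56.
\end{equation}

Set $m_v=m(z,s(v))$ for $v\in U$, and $m_v=m(z,s(v)-1)$ for $v\in W$. Let $u$ be a vertex of least surplus in $U$, and write
\[
 a=\sum_{v\in U}m_v,\qquad a'=a-m_u,\qquad b=\sum_{v\in W}m_v>0.
\]
We claim that
\begin{equation}\label{eq:a}
 a\ge1\qquad\text{and}\qquad a\ge3(1-m_u).
\end{equation}
Put $\sigma=s(u)$. If $\sigma\le z$, then $m_u=1$ and the claim is clear. Otherwise all surpluses in $U$ are positive integers greater than $z$, so \eqref{eq:ready} fails. Since $(s+1)^2/s$ is increasing for $s\ge1$, we obtain
\[
 a=\sum_{v\in U}\frac z{s(v)}
 \ge\frac{z(\sigma+1)^2}{\sigma}\sum_{v\in U}\frac1{(s(v)+1)^2}
 \ge\frac{z(\sigma+1)^2}{\sigma y^2}
 \ge\frac{z(\sigma+1)^2}{\sigma(z+1/2)^2}.
\]
We have $(\sigma+1)^2/\sigma\ge z+2$ and $z(z+2)\ge(z+1/2)^2$, so $a\ge1$. We also have $(\sigma+1)^2\ge4(\sigma-z)(z+1)$ and $4z(z+1)\ge3(z+1/2)^2$, so $a\ge3(\sigma-z)/\sigma=3(1-m_u)$. This proves \eqref{eq:a}.

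We now bound the loss $y-z$. Put $X=a+b-1>0$. By \eqref{eq:g},
\begin{align*}
 0=\Phi^-(z)&=2zX-\sum_{v\in A}m_v^2s(v)+\sum_{v\in W}m_v^2-d_i,\\
 0=\Phi_i(y)&\ge2yX-\sum_{v\in A}m_v^2s(v)-d_i.
\end{align*}
Subtracting gives
\[
 2(y-z)X\le\sum_{v\in W}m_v^2\le b\min\{1,b\}.
\]
As $a\ge1$, we have $X\ge a\min\{1,b\}$. Since $a'+b=X+1-m_u$, it follows from \eqref{eq:a} that
\[
 \frac{(a'+b)\min\{1,b\}}X\le1+\frac{1-m_u}a\le\frac43.
\]
Define $\gamma=1-\sqrt{a'/(a'+b)}$, and note that $\gamma\ge b/(2(a'+b))$. The last two displays yield
\begin{equation}\label{eq:loss}
 y-z\le\frac43\cdot\frac b{2(a'+b)}\le\frac43\gamma.
\end{equation}

Next we bound the gain from serving $A$. We claim that the reserve $y^+$ of the resulting part $U$ is defined and positive, and that
\begin{equation}\label{eq:gain}
 \frac1{y^+}\le\frac{1-\gamma}z.
\end{equation}
This is trivial if $|U|=1$, because then $y^+=\infty$. Otherwise $a'>0$. Put $w=z/(1-\gamma)$, so that $w^2-z^2=z^2b/a'$, and let
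\[
 \Phi^+(x)=\sum_{v\in U}g\bigl(x,s(v)\bigr)-2x-d_i.
\]
By \eqref{eq:z} and Lemma~\ref{lem:g}(i), we have $\Phi^+(z)\le-zb$. Apply the first bound of Lemma~\ref{lem:g}(iv) to $u$, and the second to the other vertices of $U$. This gives
\[
 \Phi^+(w)\le\Phi^+(z)+a'\,\frac{w^2-z^2}z\le0.
\]
If $|U|\ge3$, then $y^+\ge w$ by Lemma~\ref{lem:root}. If $|U|=2$, then Lemma~\ref{lem:g}(i) gives $0\ge\Phi^+(w)\ge2w-y^+$, so again $y^+\ge w$. This proves \eqref{eq:gain}.

Recall that $p=4/(3y)$. By \eqref{eq:gain} and \eqref{eq:loss},
\[
 \frac p{y^+}+\frac{1-p}z\le\frac{1-p\gamma}z=\frac{y-4\gamma/3}{yz}\le\frac1y.
\]
Multiplying by $4/3$ gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ohba}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ohba}.]
Let the parts $A_1,\dots,A_k$ have sizes $n_1\ge\cdots\ge n_k\ge1$, so that $\sum_i(n_i-1)\le k/3$. Give every vertex $k$ tokens, and queue all parts in this order. Then every surplus is $0$, and (S1) and (S2) hold. The costs are
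\[
 c(A_i)=
 \begin{cases}
 0,& n_i=1,\\[2pt]
 \dfrac4{3(k-i+1)},& n_i=2,\\[10pt]
 \dfrac{8(n_i-1)}{3(k-i+1)},& n_i\ge3.
 \end{cases}
\]

A part of size $2$ has index $i\le k/3$, and hence cost at most $2/k$. Suppose that exactly $t$ parts have size at least $3$, and put $N_i=\sum_{j\le i}(n_j-1)$, with $N_0=0$. For $i\le t$ we have $i-1\le N_{i-1}/2$. Therefore
\[
 \sum_{i\le t}c(A_i)\le\frac83\int_0^{N_t}\frac{dx}{k-x/2}
 \le\frac83\cdot\frac{N_t}2\left(\frac1k+\frac6{5k}\right)\le\frac{3N_t}k,
\]
where the second inequality uses the convexity of the integrand and $N_t\le k/3$. Thus the total cost is at most $\frac3k\sum_i(n_i-1)\le1$, and the initial position is safe.

Consider any round that starts in a safe position. If some part is ready, Painter reaches a safe position by Lemma~\ref{lem:readyround}. Otherwise Painter does so by Lemmas~\ref{lem:released}, \ref{lem:queued} and \ref{lem:average}. Hence no uncolored vertex ever runs out of tokens, and $\chi_P(G)\le k$. The reverse inequality holds for every graph.
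\end{proof}

\section{Painting graphs of arbitrary order}

For Theorem~\ref{thm:alon} no queue is needed. We use a cost that raises the probability of serving a part when one of its vertices is short of tokens.

\begin{lemma}\label{lem:phi}
For $q>0$, define
\[
 \varphi(x)=
 \begin{cases}
 1/x,& 0<x\le1/q,\\
 qe^{1-qx},& x\ge1/q.
 \end{cases}
\]
If the tokens on a complete $k$-partite graph satisfy $kq+\sum_v\varphi(f(v))\le1$, then Painter has a winning strategy.
\end{lemma}

\begin{proof}[\bf Proof.]
Give each part the cost $c(A)=q+\sum_{v\in A}\varphi(f(v))$, and suppose that the total cost is at most $1$. Fix a part $A$ and a vertex $v\in A$, and write $p=c(A)$ and $f=f(v)$. Then $\max\{q,1/f\}<p\le1$. In particular, $f\ge2$, so no vertex runs out of tokens in this round.

We claim that $(1-p)\varphi(f-1)\le\varphi(f)$. This is clear for $p=1$. For $p<1$, the inequalities $q\le p$ and $f\ge1/p$ give
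\[
 \ln\frac{\varphi(f-1)}{\varphi(f)}
 =\int_0^1\max\Bigl\{q,\frac1{f-h}\Bigr\}\,dh
 \le\int_0^1\frac{p\,dh}{1-ph}=-\ln(1-p),
\]
as claimed. Consequently,
\[
 p\,c^+(A)+(1-p)c^-(A)
 \le q+\sum_{v\in A\setminus M}\varphi(f(v))+(1-p)\sum_{v\in A\cap M}\varphi(f(v)-1)\le c(A).
\]
By Lemma~\ref{lem:average}, Painter can keep the total cost at most $1$ throughout the game.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:alon}.]
The case $k=1$ is trivial, so let $k\ge2$. Put
\[
 L=1+\ln r,\qquad x=L+\ln L,\qquad \ell=\lfloor k(x+2)\rfloor,\qquad q=\frac x\ell.
\]
Then $\ell\ge k(x+3/2)$. Since $q\ell=x\ge1$, we have $\varphi(\ell)=qe^{1-x}=q/(rL)$. If every vertex has $\ell$ tokens, then
\[
 kq+n\varphi(\ell)=\frac{kx}\ell\left(1+\frac1L\right)
 =\frac k\ell\left(x+1+\frac{\ln L}L\right)\le1,
\]
because $(\ln L)/L\le1/e$. Lemma~\ref{lem:phi} now gives
\[
 \chi_P(G)\le\ell\le k\bigl(\ln r+\ln(1+\ln r)+3\bigr).\qedhere
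\]
\end{proof}

\section*{Declaration on the Use of AI}

The proofs and the text of this paper were produced by an AI system.

\end{document}
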